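\documentclass[11pt,reqno]{amsproc}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BH}{\boldsymbol B(\mathcal H)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp stability of Embry characterizations]
{Sharp stability of reduced Embry\\ characterizations of quasinormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $2\le m<n$ be integers. Pietrzycki has shown that a bounded operator
with $A^{*m}A^m\ge(A^*A)^m$ and $A^{*n}A^n\le(A^*A)^n$ is quasinormal.
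We prove the sharp quantitative form of this theorem. Among contractions
for which the two inequalities hold up to errors $\eps_m$ and $\eps_n$,
the supremum of the norm of the commutator of $A$ and $A^*A$ is
comparable to $\rho_m(\eps_m)+\rho_n(\eps_n)$, where
\[
  \rho_2(\eps)=\eps^{1/2},\qquad
  \rho_3(\eps)=\bigl(\eps\log(e/\eps)\bigr)^{1/2},\qquad
  \rho_k(\eps)=\eps^{3/(2k)}\quad(k\ge4).
\]
The upper bound is a case of a scale-invariant inequality in which $A^*A$
is replaced by an arbitrary operator $B\ge A^*A$. We also show that the
assumption $A^*A\le B$ cannot be exchanged for an identity at a third
exponent: three of the operators $(A^{*k}A^k)^{1/k}$ can coincide although
no power of $A$ is quasinormal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Following Brown \cite{Brown}, a bounded operator $A$ on a complex Hilbert
space $\mathcal H$ is called \emph{quasinormal} when the commutator
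\[
  [A^*A,A]=(A^*A)A-A(A^*A)
\]
vanishes. By a theorem of Embry \cite[p.~63]{Embry}, this happens exactly
when
\begin{equation}\label{eq:embry}
  A^{*k}A^k=(A^*A)^k,\qquad k=1,2,\ldots.
\end{equation}
Deciding which of these identities suffice is known as the reduced Embry
problem \cite[Problem~1.4]{PS21}.

One identity is never enough, as Jab\l{}o\'nski, Jung and Stochel showed in
\cite[Example~5.5]{JJS}. Sufficient sets of exponents include $\{2,3\}$
(see \cite{JJS}), the sets $\{k,k+1,\ell,\ell+1\}$ of Uchiyama
\cite{Uch}, the sets $\{p,m,n,m+p,n+p\}$ of Pietrzycki \cite{P18}, and
the sets $\{2,n\}$, which are covered by the work of Pietrzycki and
Stochel \cite{PS23}. The problem for bounded operators was recently
settled by Pietrzycki \cite[Theorems~1.1 and~1.2]{P26}, who proved that
\begin{equation}\label{eq:P}
  A^{*m}A^m\ge(A^*A)^m\quad\text{and}\quad A^{*n}A^n\le(A^*A)^n
\end{equation}
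imply quasinormality whenever $2\le m<n$.

We ask what survives when \eqref{eq:P} holds only approximately, that is,
\begin{equation}\label{eq:approx}
  A^{*m}A^m\ge(A^*A)^m-\eps_mI,\qquad A^{*n}A^n\le(A^*A)^n+\eps_nI.
\end{equation}
One cannot expect $A$ to be near a quasinormal operator, since by Campbell
and Gellar \cite{CG} even the smallness of $[A^*A,A]$ does not guarantee
this. The quantity to estimate is therefore the commutator itself. For
contractions, Pietrzycki's theorem applied in an ultraproduct shows that it
tends to zero with the errors, but this gives no rate.

Our main result finds the exact rate for every pair of exponents, and in
each of the two errors separately. Put $\rho_k(0)=0$ and, for $0<\eps\le1$,
\[
  \rho_k(\eps)=
  \begin{cases}
    \eps^{1/2},&k=2,\\
    \bigl(\eps\log(e/\eps)\bigr)^{1/2},&k=3,\\
    \eps^{3/(2k)},&k\ge4.
  \end{cases}
\]

\begin{theorem}\label{thm:sharp}
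Let $2\le m<n$ be integers. For $\eps_m,\eps_n\in[0,1]$, let
$\Omega(\eps_m,\eps_n)$ be the supremum of $\|[A^*A,A]\|$ over all Hilbert
space contractions $A$ satisfying \eqref{eq:approx}. Then
\[
  c\bigl(\rho_m(\eps_m)+\rho_n(\eps_n)\bigr)
  \le\Omega(\eps_m,\eps_n)\le
  C\bigl(\rho_m(\eps_m)+\rho_n(\eps_n)\bigr),
\]
where $c,C>0$ depend only on $m$ and $n$.
\end{theorem}

Pietrzycki's theorem is the assertion $\Omega(0,0)=0$. The logarithm in
$\rho_3$ cannot be removed; it comes from the interference of many spectral
scales of $A^*A$. When the identities themselves hold approximately, a
single exponent governs all cases.

\begin{corollary}\label{cor:two-sided}
Let $2\le m<n$ be integers and let $0<\eps\le1$. If $\|A\|\le1$ and
$\|A^{*k}A^k-(A^*A)^k\|\le\eps$ for $k\in\{m,n\}$, then
$\|[A^*A,A]\|\le C\eps^{3/(2n)}$, with $C$ depending only on $m$ and $n$.
The exponent $3/(2n)$ is optimal.
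\end{corollary}

We derive the upper bounds from a more general inequality. It is invariant
under scaling, and it allows the moments of $A$ to be compared with the
powers of any operator dominating $A^*A$.

\begin{theorem}\label{thm:general}
Let $2\le m<n$ be integers, let $A,B\in\BH$ and let $\eps_m,\eps_n\ge0$.
Suppose that
\begin{equation}\label{eq:hyp}
  A^*A\le B,\qquad A^{*m}A^m\ge B^m-\eps_mI,\qquad
  A^{*n}A^n\le B^n+\eps_nI.
\end{equation}
Then, with $C$ depending only on $m$ and $n$,
\begin{equation}\label{eq:main}
  \|BA-AB\|^2+\|B(B-A^*A)B\|
  \le C\int_0^{\|B\|}
  \min\Bigl\{1,\frac{\eps_m}{t^m}+\frac{\eps_n}{t^n}\Bigr\}\,t^2\,dt.
\end{equation}
\end{theorem}

For $m\ge4$ the integral converges at infinity. In that case
\eqref{eq:approx} yields
\[
  \|[A^*A,A]\|\le C\bigl(\eps_m^{3/(2m)}+\eps_n^{3/(2n)}\bigr)
\]
with no restriction on $\|A\|$ or on the size of the errors. If
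$\eps_m=\eps_n=0$, then \eqref{eq:main} and $0\le B-A^*A\le B$ show that
$B=A^*A$ and that $A$ is quasinormal. Thus Theorem~\ref{thm:general} also
contains \cite[Proposition~4.1]{P26}, on which the solution of the flatness
problem for class $\mathcal A$ operators in \cite{P26} rests.

In the absence of errors, the hypotheses \eqref{eq:hyp} compare $A^{*k}A^k$
with $B^k$ at the three exponents $1<m<n$. It is natural to try to replace
$1$ by an arbitrary $l<m$. Operators with $A^l=0$ show that the conclusion
to aim for is the quasinormality of $A^l$. This does follow when $l$
divides $m$ and $n$, by passing to $A^l$. Our second main result shows that
it fails in general, even for exact identities.

\begin{theorem}\label{thm:three}
For every sufficiently large integer $l$ there are bounded operators $A$
and $B\ge0$ such that
\[
  A^{*k}A^k=B^k,\qquad k\in\{l,l+2,l+3\},
\]
but none of the operators $A,A^2,A^3,\ldots$ is quasinormal.
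\end{theorem}

We do not determine all triples of exponents for which such examples exist,
and we do not optimize the dependence of the constants on $m$ and $n$.

Theorem~\ref{thm:general} is proved in Section~\ref{sec:general},
Theorem~\ref{thm:sharp} and its corollary in Section~\ref{sec:sharp}, and
Theorem~\ref{thm:three} in Section~\ref{sec:three}.

Two ideas in the proof of Theorem~\ref{thm:general} come from \cite{P26}:
the interpolation of moments by Hansen's inequality, and the order in which
bounds for the moments are improved. The power bounds used there cannot
accommodate additive errors. We replace them by bounds
$A^{*j}A^j\le h(B)^j$, where $h(t)-t$ decays at the rate dictated by the
errors while $h(y^{1/m})^{m-1}$ remains operator monotone. The equality case
of Hansen's inequality is replaced by an estimate on each dyadic spectral
subspace of $B$. A triangular matrix construction shows that nothing is lost
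in summing these estimates.

\subsection*{AI Disclosure}
This manuscript was produced by an AI system (Claude, Anthropic).

\section{Preliminaries}\label{sec:prelim}

We write $\BH$ for the algebra of bounded linear operators on a complex
Hilbert space $\mathcal H$. The letters $c$ and $C$ stand for positive
constants that depend only on $m$ and $n$ and may change from one occurrence
to the next.

A continuous function $f\colon[0,\infty)\to\mathbb R$ is \emph{operator
monotone} if $0\le X\le Y$ implies $f(X)\le f(Y)$. The powers $y^\theta$,
$0<\theta\le1$, have this property by the L\"owner--Heinz inequality. We
need the following two classical results.

\begin{theorem}[L\"owner; see \cite{Simon}]\label{thm:loewner}
Let $f\colon[0,\infty)\to\mathbb R$ be continuous. If $f|_{(0,\infty)}$ has
a holomorphic extension to $\mathbb C\setminus(-\infty,0]$ whose imaginary
part is nonnegative on the upper half-plane, then $f$ is operator monotone.
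\end{theorem}

\begin{theorem}[\cite{Hansen}]\label{thm:hansen}
If $f\colon[0,\infty)\to[0,\infty)$ is operator monotone, $Y\ge0$ and
$\|Q\|\le1$, then $Q^*f(Y)Q\le f(Q^*YQ)$.
\end{theorem}

For $0<\theta\le1$ and positive $X,Y$ with $X$ invertible, the weighted
geometric mean is $X\#_\theta Y=X^{1/2}(X^{-1/2}YX^{-1/2})^\theta X^{1/2}$.
It extends to all pairs of positive operators as the strong limit of
$(X+\delta I)\#_\theta(Y+\delta I)$ as $\delta\downarrow0$. By
\cite{KuboAndo}, it is increasing in both variables, equals
$X^{1-\theta}Y^\theta$ when $X$ and $Y$ commute, and satisfies
\begin{equation}\label{eq:transformer}
  T^*(X\#_\theta Y)T\le(T^*XT)\#_\theta(T^*YT),\qquad T\in\BH.
\end{equation}

The next lemma is \cite[Lemma~3.1]{P26} with powers replaced by general
functions. The argument is that of the second proof given there.

\begin{lemma}\label{lem:interp}
Let $T,B,Y\in\BH$ with $B,Y\ge0$. Let $a>0$ and $b\ge0$ be continuous
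functions on $[0,\infty)$ such that $T^*T\le a(B)$ and $T^*YT\le b(B)$.
Then, for every operator monotone $f\colon[0,\infty)\to[0,\infty)$,
\[
  T^*f(Y)T\le\bigl(a\,f(b/a)\bigr)(B).
\]
\end{lemma}

\begin{proof}
The operator $Q=Ta(B)^{-1/2}$ is a contraction with $Q^*YQ\le(b/a)(B)$.
Hence $Q^*f(Y)Q\le f(Q^*YQ)\le f((b/a)(B))$. Multiply by $a(B)^{1/2}$ on
both sides.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Assume \eqref{eq:hyp}. These hypotheses persist when the errors are
increased, and the right side of \eqref{eq:main} is continuous in the
errors. We may therefore suppose that $\eps_m,\eps_n>0$. Put
\[
  M_j=A^{*j}A^j,\qquad k=n-m,\qquad \kappa=\frac1{2nm^2},\qquad
  \eta_p=\eps_p^{1/p}\quad(p\in\{m,n\}).
\]
For $L>0$ and $t\ge0$ define
\[
  w_L(t)=\kappa\sum_{p\in\{m,n\}}\frac{(L\eta_p)^p}{(t+L\eta_p)^{p-1}},
  \qquad h_L(t)=t+w_L(t).
\]
The function $w_L(t)$ is positive, decreasing in $t$ and increasing in $L$.
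It is rational in $t$, and
\begin{equation}\label{eq:w}
  |w_L'(z)|\le\frac1{m^2}\quad(\re z\ge0),\qquad\quad
  w_{\mu L}\ge\mu^nw_L\quad(0<\mu\le1).
\end{equation}
In particular $3/4\le h_L'\le1$ on $[0,\infty)$. Since
$h_L(0)\ge\kappa L\eta_p$, we have $h_L(t)\ge\kappa(t+L\eta_p)$, and
therefore
\begin{equation}\label{eq:errors}
  \eps_p\le(\kappa L)^{-p}\,w_L\,h_L^{p-1},\qquad p\in\{m,n\}.
\end{equation}

We first check that these functions may be used in Lemma~\ref{lem:interp}.

\begin{lemma}\label{lem:monotone}
Let $g(t)=t+w_L(t)$ or $g(t)=t+2w_L(t)$, and let $\ell$ be an integer with
$1\le\ell\le m-1$. Then $y\mapsto g(y^{1/m})^\ell$ is operator monotone on
$[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:w}, $|g'-1|\le2/m^2\le\sin(\pi/m^2)$ in the closed right
half-plane. Let $0<\arg z<\pi/m$. Integrating $g'$ along the vertical
segment from $\re z$ to $z$ gives $\im g(z)>0$. Moreover,
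$g(z)=g(0)+z\zeta$, where $\zeta=\int_0^1g'(sz)\,ds$ satisfies
$|\arg\zeta|\le\pi/m^2$. Thus $z\zeta$ lies in the upper half-plane and has
argument less than $\pi/m+\pi/m^2$. Adding $g(0)>0$ does not increase the
argument, so
\[
  0<\arg g(z)<\frac\pi m+\frac\pi{m^2}<\frac\pi{m-1}.
\]
Hence $\im\bigl(g(z)^\ell\bigr)>0$. Taking for $z$ the principal value of
$y^{1/m}$, we conclude by Theorem~\ref{thm:loewner}.
\end{proof}

The central step is an upper bound for all moments up to order $n$.

\begin{proposition}\label{prop:moments}
Let $L_0=4^km/\kappa$. Then $M_j\le h_{L_0}(B)^j$ for $1\le j\le n$.
\end{proposition}

\begin{proof}
Call $L$ \emph{admissible} if $M_j\le h_L(B)^j$ for $1\le j\le n$. All large
$L$ are admissible, because $h_L\ge h_L(0)\to\infty$, and any number greater
than an admissible one is admissible. So it is enough to find
$\mu\in(0,1)$, independent of $L$, such that $\mu L$ is admissible whenever
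$L\ge L_0$ is.

Fix an admissible $L\ge L_0$ and write $w=w_L$, $h=h_L$ and $x=w/h$. Then
$0<x\le1$ and $t=h(1-x)$. Put $d_j=4^{1-j}$ and $\sigma=1/(\kappa L)$, so
that $\sigma\le d_k/(4m)$. For $0\le s\le1$ and $p\in\{m,n\}$ we have
\begin{equation}\label{eq:binomial}
  (t+sw)^p-t^p\ge sw\,(t+sw)^{p-1}\ge s^p\,w\,h^{p-1}.
\end{equation}

\emph{Step 1.} We show by induction that
\begin{equation}\label{eq:step1}
  M_j\le\bigl(h^j\exp(-d_jx)\bigr)(B),\qquad1\le j\le k.
\end{equation}
For $j=1$ this follows from $M_1\le B$ and $t\le h\exp(-x)$. Let
$2\le j\le k$ and $T=A^{j-1}$. By \eqref{eq:hyp}, admissibility and
\eqref{eq:errors},
\[
  T^*B^mT\le M_{j-1+m}+\eps_mM_{j-1}
  \le\bigl(h^{j-1+m}(1+\sigma x)\bigr)(B).
\]
Also $M_j\le T^*BT$. We apply Lemma~\ref{lem:interp} with $Y=B^m$,
$f(y)=y^{1/m}$ and $a=h^{j-1}\exp(-d_{j-1}x)$. It bounds $M_j$ by the value
at $B$ of the function
\[
  h^j\exp\bigl(-(1-\tfrac1m)d_{j-1}x\bigr)(1+\sigma x)^{1/m}
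  \le h^j\exp\bigl(-\tfrac12(d_{j-1}-\sigma)x\bigr)\le h^j\exp(-d_jx).
\]

\emph{Step 2.} Now let $T=A^k$ and $a=h^k\exp(-d_kx)$. Then $T^*T\le a(B)$
by \eqref{eq:step1}, and
\[
  T^*B^mT\le M_n+\eps_mM_k\le b(B),\qquad b=t^n+\eps_n+\eps_ma.
\]
Since $a\ge t^k$ and $a\ge h^k/3$, it follows from \eqref{eq:errors} and
\eqref{eq:binomial} that
\[
  b/a\le t^m+(3\sigma^n+\sigma^m)\,wh^{m-1}
  \le t^m+(2\sigma)^mwh^{m-1}\le(t+2\sigma w)^m.
\]
As $0<h'\le1$, this gives
$h\bigl((b/a)^{1/m}\bigr)\le h+2\sigma w=h(1+2\sigma x)$.
Let $1\le\ell\le m-1$. Lemmas~\ref{lem:interp} and~\ref{lem:monotone} yield
\begin{align*}
  M_{k+\ell}=T^*M_\ell T\le T^*h(B)^\ell T
  &\le\bigl(a\,h^\ell(1+2\sigma x)^\ell\bigr)(B)\\
  &\le\bigl(h^{k+\ell}\exp(-d_kx/2)\bigr)(B),
\end{align*}
where the last inequality uses $2m\sigma\le d_k/2$.

\emph{Step 3.} By \eqref{eq:hyp}, \eqref{eq:errors} and
\eqref{eq:binomial}, $M_n\le(B+\sigma w(B))^n$. Moreover,
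$t+\sigma w=h(1-(1-\sigma)x)\le h\exp(-x/2)$.

With $\gamma=d_k/(2n)$, the three steps together show that
$M_j\le\bigl(h\exp(-\gamma x)\bigr)^j(B)$ for $1\le j\le n$. Define
$\mu\in(0,1)$ by $\mu^n=1-\gamma/2$. By \eqref{eq:w},
\[
  h\exp(-\gamma x)\le h(1-\gamma x/2)=t+\mu^nw_L\le h_{\mu L}.
\]
Hence $\mu L$ is admissible.
\end{proof}

For the rest of the section we write $w=w_{L_0}$, $h=h_{L_0}$ and $x=w/h$.
By \eqref{eq:errors}, $\eps_m\le xh^m$. Put
\[
  N_s=A^*B^sA,\qquad s=0,1,\ldots,m.
\]

\begin{lemma}\label{lem:N}
We have
\begin{align}
  N_s&\le\bigl((1+Cx)h^{s+1}\bigr)(B),\qquad0\le s\le m,\label{eq:Nupper}\\
  N_{m-1}&\ge\bigl((1-Cx)h^m\bigr)(B).\label{eq:Nlower}
\end{align}
\end{lemma}

\begin{proof}
Clearly $N_0\le h(B)$, and Proposition~\ref{prop:moments} gives
\[
  N_m\le M_{m+1}+\eps_mM_1\le\bigl(h^{m+1}(1+x)\bigr)(B).
\]
We use Lemma~\ref{lem:interp} with $T=A$, $Y=B^m$, $a=h$ and
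$b=h^{m+1}(1+x)$. Note that $(b/a)^{1/m}\le h(1+x)=t+2w$. The choice
$f(y)=y^{s/m}$ proves \eqref{eq:Nupper}.

Next let $g(t)=t+2w(t)$. This function is increasing, and
$g(t+2w(t))\le t+4w(t)=h(1+3x)$ because $w$ decreases. The choice
$f(y)=g(y^{1/m})^{m-1}$, allowed by Lemma~\ref{lem:monotone}, therefore gives
\[
  A^*g(B)^{m-1}A\le\bigl(h^m(1+3x)^{m-1}\bigr)(B).
\]
In the other direction, by Proposition~\ref{prop:moments} and
\eqref{eq:hyp},
\[
  A^*h(B)^{m-1}A\ge A^*M_{m-1}A=M_m
  \ge\bigl(h^m((1-x)^m-x)\bigr)(B).
\]
Since $h=(t+g)/2$, convexity gives $t^{m-1}\ge2h^{m-1}-g^{m-1}$. Together
with the last two displays, this proves \eqref{eq:Nlower}.
\end{proof}

We now localize in the spectrum of $B$. Put
\begin{gather*}
  \eta=\max\{\eta_m,\eta_n\},\qquad
  \omega(t)=\min\{1,\eps_mt^{-m}+\eps_nt^{-n}\},\\
  D=BA-AB,\qquad F=(B-A^*A)^{1/2}B.
\end{gather*}
The function $\omega$ is nonincreasing and equals $1$ on $(0,\eta]$. The left
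side of \eqref{eq:main} is $\|D\|^2+\|F\|^2$.

\begin{lemma}\label{lem:dyadic}
Let $\tau\ge\eta$ and let $P$ be the spectral projection of $B$ for the
interval $(\tau,2\tau]$. Then $\|DP\|^2+\|FP\|^2\le C\omega(\tau)\tau^3$.
\end{lemma}

\begin{proof}
Put $u=\omega(\tau)\le1$, and denote compressions to $P\mathcal H$ by a hat.
For $t\ge\tau$ we have $\eps_mt^{-m}+\eps_nt^{-n}\le2u$, and so
$x\le w/t\le Cu$ and $t\le h\le(1+Cu)t$. Thus Lemma~\ref{lem:N} gives
\begin{equation}\label{eq:compressed}
  \hat N_s\le(1+Cu)\hat B^{s+1}\quad(0\le s\le m),\qquad
  \hat N_{m-1}\ge(1-Cu)\hat B^m.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
  \|\hat N_s-\hat B^{s+1}\|\le Cu\tau^{s+1},\qquad s\in\{0,1\}.
\end{equation}
Let $q=m-s$, a positive integer, and
$Z=\hat B^{-(m+1)/2}\hat N_s\hat B^{-(m+1)/2}$. By \eqref{eq:compressed} and
the L\"owner--Heinz inequality, $Z^{1/q}\le(1+Cu)\hat B^{-1}$. On the other
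hand, $B^{m-1}=B^m\#_{1/q}B^s$. Hence \eqref{eq:transformer} with $T=AP$ and
the monotonicity of the mean give
\[
  (1-Cu)\hat B^m\le\hat N_{m-1}\le\hat N_m\#_{1/q}\hat N_s
  \le(1+Cu)\,\hat B^{(m+1)/2}Z^{1/q}\hat B^{(m+1)/2}.
\]
It follows that $\|Z^{1/q}-\hat B^{-1}\|\le Cu/\tau$. Both $Z^{1/q}$ and
$\hat B^{-1}$ have norm at most $C/\tau$. Writing the difference of their
$q$th powers as a telescoping sum, we get
$\|Z-\hat B^{-q}\|\le Cu\tau^{-q}$. Multiplication by $\hat B^{(m+1)/2}$ on
both sides proves \eqref{eq:claim}.

Now $D^*D=N_2-N_1B-BN_1+BN_0B$, and $P$ commutes with $B$. By
\eqref{eq:compressed} and \eqref{eq:claim}, the compression of $D^*D$ is at
most $Cu\tau^3I$. The compression of $F^*F$ is
$\hat B(\hat B-\hat N_0)\hat B$, whose norm is at most $Cu\tau^3$ by
\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\|B\|\le\eta$, the integral in \eqref{eq:main} equals $\|B\|^3/3$, and
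the assertion follows from $\|D\|^2\le4\|B\|^3$ and $\|F\|^2\le\|B\|^3$.

Suppose that $\|B\|>\eta$, and let $P_*$ be the spectral projection of $B$
for $[0,\eta]$. On this interval $h\le C\eta$, so \eqref{eq:Nupper} gives
$\|BAP_*\|^2=\|P_*N_2P_*\|\le C\eta^3$. Since $A^*A\le B$, both
$\|ABP_*\|^2$ and $\|FP_*\|^2$ are at most $\eta^3$. Therefore
\[
  \|DP_*\|^2+\|FP_*\|^2\le C\eta^3=3C\int_0^\eta\omega(t)t^2\,dt.
\]
For the finitely many $i\ge0$ with $\tau_i=2^i\eta<\|B\|$, let $P_i$ be the
spectral projection of $B$ for $(\tau_i,2\tau_i]$. By
Lemma~\ref{lem:dyadic} and the monotonicity of $\omega$,
\[
  \|DP_i\|^2+\|FP_i\|^2\le C\int_{\tau_i/2}^{\tau_i}\omega(t)t^2\,dt.
\]
As $P_*+\sum_iP_i=I$, every $X\in\BH$ satisfies
\[
  \|X\|^2=\Bigl\|XP_*X^*+\sum_iXP_iX^*\Bigr\|
  \le\|XP_*\|^2+\sum_i\|XP_i\|^2.
\]
Taking $X=D$ and $X=F$, we obtain \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

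The lower bound is provided by operators for which one of the two
inequalities in \eqref{eq:P} holds without error.

\begin{proposition}\label{prop:lower}
Let $p\in\{m,n\}$ and $0<\eps\le1$. There is a contraction $A$ that
satisfies \eqref{eq:approx} with $\eps_p=\eps$ and with the other error equal
to zero, and for which $\|[A^*A,A]\|\ge c\rho_p(\eps)$.
\end{proposition}

\begin{proof}
Put $\tau=\eps^{1/p}/8$ and $t_j=4^j\tau$. Let $J$ be the largest integer
with $t_J\le1/2$, so that $J\ge1$ and $t_J>1/8$. Let $\delta\in(0,1/3]$ be a
small number, to be chosen in terms of $m$ and $n$ only. The constants $C$
in this proof do not depend on $\delta$. Put $u_j=\delta\,2^{-pj}$, so that
\begin{equation}\label{eq:ut}
  u_j^2t_j^p=\delta^2\tau^p.
\end{equation}
On $\mathbb C^J$ consider $\Lambda=\diag(t_j)$, $\Delta=\diag(u_j)$ and the
column vector $u=(u_j)$.

Let $W$ be the upper triangular Cholesky factor of $I-uu^*$. Explicitly,
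with $s_j=1-\sum_{i\le j}u_i^2\in[1/2,1]$,
\[
  W_{jj}=\sqrt{s_j/s_{j-1}},\qquad
  W_{ij}=-\frac{u_iu_j}{\sqrt{s_{i-1}s_i}}\quad(i<j).
\]
The identity $W^*W=I-uu^*$ follows from
$\sum_{i<j}u_i^2/(s_{i-1}s_i)=1/s_{j-1}-1$. The entries of $W-I$ are bounded
in modulus by $2u_iu_j$. Consequently, for $r\in\{m-1,n-1\}$,
\[
  \Lambda^{r/2}W\Lambda^{-r/2}=I+\Delta G\Delta,
\]
where $G=G_r$ is upper triangular and $|G_{ij}|\le2\cdot2^{i-j}$. In
particular $\|G\|\le4$.

Put $T=\Lambda(I\pm9\Delta^2)$. Here and below the upper sign is taken if
$p=n$ and the lower sign if $p=m$. Then $0\le T\le I$, and
$(I\pm9\Delta^2)^r=I\pm\Delta H\Delta$ with $H$ diagonal and
$9I\le H\le9\cdot2^nI$. Multiplying out, we find
\begin{align*}
  \Lambda^{-r/2}W^*T^rW\Lambda^{-r/2}
  &=(I+\Delta G^*\Delta)(I\pm\Delta H\Delta)(I+\Delta G\Delta)\\
  &=I+\Delta(\pm H+G+G^*+R)\Delta,
\end{align*}
where $\|R\|\le C\delta^2$, because every term of $R$ contains the factor
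$\Delta^2$. For small $\delta$ we have $\|G+G^*+R\|\le9$, and hence
\begin{equation}\label{eq:sign}
  0\le\pm(W^*T^rW-\Lambda^r)\le C\Delta^2\Lambda^r,\qquad r\in\{m-1,n-1\}.
\end{equation}

Define $A$ on $\mathbb C\oplus\bigoplus_{i=0}^\infty\mathbb C^J$ by
\[
  A(\zeta;\xi_0,\xi_1,\xi_2,\ldots)
  =\bigl(u^*\Lambda^{1/2}\xi_0;\,0,\,W\Lambda^{1/2}\xi_0,\,
  T^{1/2}\xi_1,\,T^{1/2}\xi_2,\ldots\bigr).
\]
Then $A^*A=0\oplus\Lambda\oplus T\oplus T\oplus\cdots$, so $A$ is a
contraction. For $j\ge2$,
\[
  A^{*j}A^j=0\oplus\Lambda^{1/2}W^*T^{j-1}W\Lambda^{1/2}
  \oplus T^j\oplus T^j\oplus\cdots.
\]
By \eqref{eq:sign},
\[
  0\le\pm\bigl(A^{*j}A^j-(A^*A)^j\bigr)\le C\|\Delta^2\Lambda^j\|\,I,
  \qquad j\in\{m,n\}.
\]
For $j=p$, \eqref{eq:ut} shows that the right side is $C\delta^2\tau^pI$,
which is at most $\eps I$ if $\delta$ is small. For the other exponent, the
left inequality is the required one. We now fix $\delta$.

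The $\mathbb C$-component of $[A^*A,A](0;\xi_0,0,\ldots)$ is
$-u^*\Lambda^{3/2}\xi_0$. Therefore
\[
  \|[A^*A,A]\|^2\ge\sum_{j=1}^Ju_j^2t_j^3
  =\delta^2\tau^p\sum_{j=1}^Jt_j^{3-p}.
\]
If $p=2$, the term $j=J$ contributes at least $c\eps$. If $p\ge4$, the term
$j=1$ contributes at least $c\eps^{3/p}$. If $p=3$, the right side equals
$\delta^2\tau^3J$, and $J\ge c\log(e/\eps)$ because $J\ge1$ and
$4^J>\eps^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Direct integration shows that, for $k\ge2$ and $0\le\eps\le1$,
\[
  \int_0^1\min\{1,\eps t^{-k}\}\,t^2\,dt\le\tfrac43\rho_k(\eps)^2.
\]
Since $\min\{1,a+b\}\le\min\{1,a\}+\min\{1,b\}$ for $a,b\ge0$, the upper
bound follows from Theorem~\ref{thm:general} with $B=A^*A$. The lower bound
follows from Proposition~\ref{prop:lower}, as $\Omega(\eps_m,\eps_n)$
dominates both $\Omega(\eps_m,0)$ and $\Omega(0,\eps_n)$.
\end{proof}

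\begin{proof}[Proof of Corollary~\ref{cor:two-sided}]
If $n\ge4$, then $\rho_m(\eps)\le C\rho_n(\eps)$, and
Theorem~\ref{thm:sharp} applies. If $(m,n)=(2,3)$, put $B=A^*A$. Then
\[
  [B,A]^*[B,A]=A^*B^2A-(A^{*2}A^2)B-B(A^{*2}A^2)+B^3.
\]
Here $\|A^{*2}A^2-B^2\|\le\eps$ and $\|A^*B^2A-B^3\|\le2\eps$, so
$\|[B,A]\|^2\le4\eps$.

For optimality, take a non-quasinormal contraction $A_0$ with
$A_0^{*m}A_0^m=(A_0^*A_0)^m$, as provided by \cite[Example~5.5]{JJS} after
scaling. The operator $A=\eps^{1/(2n)}A_0$ satisfies the hypotheses, and
$\|[A^*A,A]\|=\eps^{3/(2n)}\|[A_0^*A_0,A_0]\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

As in \cite[Example~5.5]{JJS}, the moments of our operator will be
diagonal. We first reduce the construction to nonnegative matrices, and
then produce the required numerical data. Inequalities between vectors are
meant coordinatewise.

\begin{lemma}\label{lem:realize}
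Let $X$ be a finite set and let $\mathsf P=(p_{xy})_{x,y\in X}$ have
nonnegative entries. There is a bounded operator $A$ on
$\bigoplus_{x\in X}\ell^2$ such that
$A^{*j}A^j=\bigoplus_{x}(\mathsf P^j\mathbf1)(x)I$ for all $j\ge0$, where
$\mathbf1=(1,\ldots,1)$.
\end{lemma}

\begin{proof}
Choose isometries $S_x$, $x\in X$, on $\ell^2$ with mutually orthogonal
ranges, and put $(A\xi)_y=\sum_xp_{xy}^{1/2}S_x\xi_x$. Then
$A^*\bigl(\bigoplus_yf(y)I\bigr)A=\bigoplus_x(\mathsf Pf)(x)I$ for every
$f\colon X\to\mathbb R$, and the assertion follows by induction.
\end{proof}

\begin{lemma}\label{lem:data}
Let
\[
  K=\begin{pmatrix}0&5/32\\1&1/10\end{pmatrix},
\]
and let $r(K)$ be its spectral radius. There are vectors $z,\phi>0$ in
$\mathbb R^2$ and numbers $\beta_1,\beta_2$ such that $(I-K)\phi>0$,
$r(K)<\beta_1<1<\beta_2$, and
\begin{equation}\label{eq:geometric}
  (\phi+K^jz)_i=\beta_i^j(\phi+z)_i,\qquad i\in\{1,2\},\quad j\in\{2,3\}.
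\end{equation}
\end{lemma}

\begin{proof}
The equations \eqref{eq:geometric} hold if $\beta_i>0$ and $\phi_i$ are
defined by
\[
  \frac{\beta_i^2}{1+\beta_i}=\frac{(K^2z-K^3z)_i}{(z-K^2z)_i},\qquad
  \phi_i=\frac{(z-K^2z)_i}{1-\beta_i^2}-z_i,
\]
provided that these formulas make sense. First take $z=(1,0)$. Then
$K^2z=(5/32,1/10)$ and $K^3z=(1/64,133/800)$, so the first formula has right
side $1/6$ for $i=1$ and $53/80$ for $i=2$. Hence
\[
  \beta_1=\tfrac12,\qquad\phi_1=\tfrac18,\qquad
  \tfrac65<\beta_2<\tfrac54,\qquad\tfrac8{45}<\phi_2<\tfrac5{22}.
\]
Both coordinates of
$(I-K)\phi=(\frac18-\frac5{32}\phi_2,\ \frac9{10}\phi_2-\frac18)$ are
positive. Also $r(K)<1/2$, since $r(K)$ is the positive root of
$\lambda^2-\lambda/10-5/32$. All these inequalities are strict, and
$\beta_i$ and $\phi_i$ depend continuously on $z$ near $(1,0)$. So we may
take $z=(1,\delta)$ with $\delta>0$ small.
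\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix the data of Lemma~\ref{lem:data} and put $v=(I-K)\phi$. Given $l$,
define $F_0\in\mathbb R^2$ by $F_0(i)=\beta_i^{-l}(\phi+z)_i$. Since
$r(K)<\beta_1<1<\beta_2$, we have $K^l(F_0-\phi)\to0$ as $l\to\infty$. Fix
any $l$ so large that $z-K^l(F_0-\phi)>0$. We can then choose vectors
$g_1,\ldots,g_l>0$ with
\[
  \sum_{j=1}^lK^{l-j}g_j=z-K^l(F_0-\phi),
\]
by taking $g_1,\ldots,g_{l-1}$ small and solving for $g_l$. Put $g_j=0$ for
$j>l$, and define
\begin{equation}\label{eq:recursion}
  F_j=KF_{j-1}+v+g_j,\qquad j\ge1.
\end{equation}
Then $F_j-\phi=K(F_{j-1}-\phi)+g_j$. Hence $F_{l+j}=\phi+K^jz$ for $j\ge0$.
By \eqref{eq:geometric},
\begin{equation}\label{eq:F}
  \frac{F_k(i)}{F_0(i)}=\beta_i^k\quad(k\in\{l,l+2,l+3\}),\qquad
  \lim_{j\to\infty}F_j=\phi.
\end{equation}

Let $X$ consist of the points $1$, $2$, $*$ and the pairs $(i,j)$ with
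$i\in\{1,2\}$ and $1\le j\le l$. For $i,i'\in\{1,2\}$ and $1\le j<l$ put
\begin{gather*}
  p_{ii'}=\frac{K_{ii'}F_0(i')}{F_0(i)},\qquad
  p_{i*}=\frac{v_i}{F_0(i)},\qquad p_{**}=1,\\
  p_{i,(i,1)}=\frac{g_1(i)}{F_0(i)},\qquad
  p_{(i,j),(i,j+1)}=\frac{g_{j+1}(i)}{g_j(i)},
\end{gather*}
and let all other entries of $\mathsf P$ be zero. For $k\ge0$, the vector
$\mathsf P^k\mathbf1$ equals $1$ at $*$ and $g_{j+k}(i)/g_j(i)$ at $(i,j)$.
By \eqref{eq:recursion} and induction, it equals $F_k(i)/F_0(i)$ at
$i\in\{1,2\}$.

Let $A$ be given by Lemma~\ref{lem:realize}. Let $B$ act as $\beta_i$ on
the summand indexed by $i\in\{1,2\}$, as $1$ on the summand indexed by $*$,
and as $0$ on the others. By \eqref{eq:F}, $A^{*k}A^k=B^k$ for
$k\in\{l,l+2,l+3\}$.

Suppose that $A^q$ is quasinormal for some $q\ge1$. Applying
\eqref{eq:embry} to $A^q$, we get $F_{qj}(1)/F_0(1)=\lambda^j$ for all
$j\ge1$, where $\lambda=F_q(1)/F_0(1)$. By \eqref{eq:F}, however, the left
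side converges to $\beta_1^l\phi_1/(\phi_1+z_1)$, which lies strictly
between $0$ and $1$. This is impossible for the powers of a fixed number.
\end{proof}

\end{document}
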